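# Measurement-optimal $\ell_2/\ell_2$ sparse recovery in sublinear time, for every failure probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A foreach sparse recovery system consists of a random $m\times N$ matrix $\Phi$ and a decoder $A$ such that each fixed $x\in\mathbb R^N$ satisfies
$$\|x-A(\Phi x)\|_2\le(1+\varepsilon)\|x-x_k\|_2$$
with probability at least $1-p$. Gilbert, Ngo, Porat, Rudra and Strauss showed that $m=\Omega(k\log(N/k)+\log(1/p))$ is necessary, and asked how near to this bound a sublinear-time decoder can come. We prove two results.

1. The bound can be met for every $p$. We use $m=O(\varepsilon^{-1}(k\log(N/k)+\log(1/p)))$ measurements. For any constants $\delta,\varepsilon\in(0,1)$, decoding takes time $N/2^{\Omega(\log^{1-\delta}N)}+m^{O(1)}$.
2. For large $k$, every system that meets the bound at $p=N^{-6k}$ must decode a nearly orthogonal code from Gaussian noise at bounded energy per bit.

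The first result also gives the forall $\ell_2/\ell_1$ guarantee of Candès, Romberg and Tao with the optimal $O(k\log(N/k))$ measurements and the same decoding time. To our knowledge these are the first measurement-optimal sublinear-time decoders for that guarantee, and for the foreach guarantee at arbitrary risk.

The decoder hashes coordinates into buckets and encodes each bucket by a product code. It then uses fast rectangular matrix multiplication to approximate the largest correlation in each bucket. This lets a constant number of sketches cover all magnitudes of heavy coordinates.

## 1 Introduction

Sparse recovery summarizes a long vector $x\in\mathbb R^N$ by a few linear measurements $\Phi x$ and later reconstructs its dominant coordinates. In the $\ell_2/\ell_2$ foreach problem with failure probability, or *risk*, $p$, every fixed $x$ must satisfy
$$\|x-A(\Phi x)\|_2\le(1+\varepsilon)\|x-x_k\|_2\tag{1}$$
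with probability at least $1-p$ over $\Phi$. Here $x_k$ keeps the $k$ largest entries of $x$.

For constant $\varepsilon$, the required number of measurements is $\Theta(k\log(N/k)+\log(1/p))$, as long as this quantity is below $N$. The upper bound is due to Cohen, Dahmen and DeVore [CDD], and the two terms of the lower bound are proved in [PW] and [GNPRS]. The decoder of [CDD] examines all $N$ columns. The algorithmic question raised by Gilbert, Ngo, Porat, Rudra and Strauss [GNPRS] is whether decoding in time $o(N)$ costs extra measurements.

For constant $p$ it does not [GLPS12, NS]. The central case is $p=(N/k)^{-\Theta(k)}$, where the two terms balance and a union bound over supports becomes possible. With $O(k\log(N/k))$ measurements, the exponent of the risk in [GNPRS] falls short of this by a power of $\log k$. Li, Nakos and Woodruff [LNW] reduced the loss to one factor of $\log k$. Both results need $k=N^{\Omega(1)}$.

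We make three contributions.

1. We give a sublinear-time decoder that meets the measurement bound for every $p$.
2. We identify a coding problem that every such decoder must solve.
3. We derive measurement-optimal sublinear-time decoders for the forall $\ell_2/\ell_1$ guarantee and for adversaries with bounded information.

**Lower Bound Result.** Theorem 3.1 extracts $\Omega(N)$ codewords from any system with $O(k\log N)$ rows, risk $N^{-6k}$ and large $k$. The codewords have energy at most $\lambda\log N$, where $\lambda=O(1)$. Their inner products are at most $(\log N)/f(\lambda)$, for any function $f$ chosen in advance. The system's decoder list decodes them from standard Gaussian noise. For such a code, a linear test responds strongly to only $O(1)$ codewords, so it cannot stand in for a large bucket of coordinates. This is a reduction, and it does not give a lower bound on running time.

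**Upper Bound Results.** Table 1 compares our main result, Theorem 4.1, with earlier work.

| Reference | Guarantee | Measurements | Risk | Decoding time |
|---|---|---|---|---|
| [CDD] | $\ell_2/\ell_2$, constant factor | $k\log\frac Nk+\log\frac1p$ | any $p$ | $\mathrm{poly}(N)$ |
| [GLPS12, NS] | $\ell_2/\ell_2$ | $k\log\frac Nk$ | constant | $k\,\mathrm{polylog}\,N$ |
| [LNNT] | $\ell_2/\ell_2$ | $k\log N$ | $1/\mathrm{poly}(N)$ | $k\,\mathrm{polylog}\,N$ |
| [GNPRS], $k=N^{\Omega(1)}$ | $\ell_2/\ell_2$ | $k\log\frac Nk$ | $(N/k)^{-k/\mathrm{polylog}\,k}$ | $k^2\,\mathrm{polylog}\,N$ |
| [LNW], $k=N^{\Omega(1)}$ | $\ell_2/\ell_2$ | $k\log\frac Nk$ | $(N/k)^{-k/\log k}$ | $k^2\,\mathrm{polylog}\,N$ |
| **Theorem 4.1** | $\ell_2/\ell_2$ | $k\log\frac Nk+\log\frac1p$ | any $p$ | $N/2^{\Omega(\log^{1-\delta}N)}+m^{O(1)}$ |
| [CRT] | $\ell_2/\ell_1$ | $k\log\frac Nk$ | forall | linear program |
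| [GSTV] | $\ell_2/\ell_1$ | $k\,\mathrm{polylog}\,N$ | forall | $k^2\,\mathrm{polylog}\,N$ |
| **Theorem 4.6** | $\ell_2/\ell_1$ | $k\log\frac Nk$ | forall | $N/2^{\Omega(\log^{1-\delta}N)}+m^{O(1)}$ |

*Table 1. Constant factors are omitted, and $\varepsilon,\delta$ are constants. The time for [GNPRS] includes the correction made in [LNW].*

Our running time is much larger than that of the earlier sublinear-time decoders. We do not achieve time $\mathrm{poly}(k,\log N)$, or even $N^{1-\Omega(1)}$. The polynomial in $m$ also has a large degree, so the time is sublinear only when $m\le N^c$ for a small absolute constant $c$.

**$\ell_2/\ell_1$ forall sparse recovery.** Porat and Strauss [PS] combined optimal measurements with sublinear time for the forall $\ell_1/\ell_1$ guarantee, and Gilbert, Li, Porat and Strauss [GLPS17] gave a faster decoder. Those papers do not obtain the stronger mixed-norm guarantee
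$$\|x-A(\Phi x)\|_2\le\frac{\varepsilon}{\sqrt k}\|x-x_k\|_1\qquad\text{for all }x.\tag{2}$$
Theorem 4.6 obtains (2) with $O(\varepsilon^{-2}k\log(N/k))$ measurements.

**Bounded Adversary Results.** Suppose the signal may depend on $s$ bits of information about the matrix. Then $O(k\log(N/k)+s)$ measurements suffice for our decoder (Corollary 4.5). The sublinear-time version of this statement in [GNPRS] loses factors of $\log k$.

**Lower Bound Techniques.** We shorten each column by adding a bounded number of other columns to it. If two shortened columns are still correlated, one can be used to shorten the other further. A pigeonhole argument, like the one in the strong regularity lemma [AFKS], finds a stage after which the columns barely move. A low-risk decoder cannot notice so small a movement, because a Gaussian tail produces it with probability larger than the risk.

**Upper Bound Techniques.** The following picture is informal. Scale the signal so that its energy is about $k$. At risk $N^{-k}$, chance behaves like an adversary who can place about $k$ coordinates wherever it likes. There may be only $k/\lambda$ heavy coordinates, each of energy $\lambda$. Each of them can then be attacked by about $\lambda$ others.

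To survive this attack, a bucket must be encoded in a dimension that grows with $\lambda$. But a bucket of large dimension collects so much noise that its norm no longer reveals lighter coordinates. One can use a separate sketch for each range of $\lambda$, at a cost of $k\log N$ rows per sketch. We can afford only a constant number of ranges.

We therefore test a bucket by its largest correlation with a codeword, instead of by its norm. This statistic remains useful in high dimension. Computing it directly would mean examining all $N$ columns, and two observations avoid that.

- To find a coordinate of energy at least $\lambda$, it is enough to approximate the largest correlation within a factor $\sqrt\lambda$.
- If the codewords are entrywise products $a_u\circ b_v$, the largest correlation is a maximum inner product between two short lists of vectors.

Approximate maximum inner products can be computed by tensor powering, aggregation and fast matrix multiplication. This method is due to Valiant [Val], who also used product structure to learn sparse parities. It was developed further in [KKK, Che].

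One sketch then covers all energies in $[\lambda,\Lambda]$, in time roughly $N^{1-\Omega(\log\lambda/\log\Lambda)}$. With $J$ ranges, we can make every ratio $\log\Lambda/\log\lambda$ about $(\log k)^{1/J}$.

## 2 Preliminaries

Logarithms are base 2. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. We write $x(i)$ for a coordinate of $x$, and $x_U$ for $x$ with the entries outside the set $U$ replaced by zero. *Energy* means squared Euclidean norm. Ties are broken by index.

Time is the number of arithmetic operations, comparisons and memory accesses. As in [PS, LNW], the decoder has random access to a stored description of the matrix, and we do not count the cost of generating it.

**Sparse Recovery Basics.** Following [GNPRS], a *$(k,C)$-top level system with failure probability $p$* is a random matrix and a decoder that satisfy (1), with $C$ in place of $1+\varepsilon$, with probability at least $1-p$ for each fixed $x$. We use the following result only to get a crude starting point.

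**Fact 2.1** ([PS, Theorem 1], with $\ell=2$). *For $k\le N/2$, there is a matrix with $O(k\log(N/k))$ rows and a decoder running in time $O(\sqrt{kN})$ that, for every $x$, returns $x'$ with $\|x-x'\|_1\le2\|x-x_k\|_1$.*

Let $x^0$ keep the $k$ largest entries of $x'$. Then $\|x'-x^0\|_1\le\|x'-x_k\|_1\le3\|x-x_k\|_1$, so
$$\|x-x^0\|\le5\|x-x_k\|_1.\tag{3}$$

**Probability Basics.** A *Gaussian matrix* with $t$ rows has independent $\mathcal N(0,1/t)$ entries. A matrix $G$ is *$\xi$-accurate* on a subspace $V$ if
$$|\langle Ga,Gb\rangle-\langle a,b\rangle|\le\xi\|a\|\|b\|\qquad\text{for all }a,b\in V.$$
The next two facts are standard; see [Ver].

**Fact 2.2.** *Let $G$ be Gaussian with $t$ rows, and let $0<\xi\le1$. For a fixed subspace $V$, the probability that $G$ is not $\xi$-accurate on $V$ is at most $2\exp(O(\dim V)-\Omega(\xi^2t))$. For a fixed vector $a$ and $\tau>0$, we have $\Pr[\|Ga\|>(1+\tau)\|a\|]\le e^{-t\tau^2/2}$.*

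**Fact 2.3** (Hoeffding; Hanson–Wright). *Let $\sigma$ be a vector of independent uniform signs. Then $\Pr[|\langle\sigma,a\rangle|>t]\le2e^{-t^2/(2\|a\|^2)}$. If $Z$ has zero diagonal and $t\ge1$, then $\Pr[|\sigma^TZ\sigma|>t\|Z\|_F]\le2e^{-\Omega(t)}$.*

**Matrix Multiplication.**

**Fact 2.4** ([Cop]; see also [Wil]). *An $M\times M^{0.17}$ matrix and an $M^{0.17}\times M$ matrix can be multiplied in $M^2\log^{O(1)}M$ arithmetic operations.*

## 3 A lower bound by reduction

This section is independent of Section 4.

**Theorem 3.1.** *Fix $C,\Gamma\ge1$ and a function $f:[1,\infty)\to[1,\infty)$. There are constants $k_0,\lambda_0,c>0$ with the following property.*

*Let $k\ge k_0$ and $m=\lceil\Gamma k\log N\rceil\le N$. Suppose that a $(k,C)$-top level system with failure probability $N^{-6k}$ has at most $m$ rows. Then there are $\lambda\in[1,\lambda_0]$, a set $I$ of at least $cN$ indices, and codewords $w_i\in\mathbb R^m$ for $i\in I$, such that*
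$$\|w_i\|^2\le\lambda\log N,\qquad|\langle w_i,w_j\rangle|\le\frac{\log N}{f(\lambda)}\quad(i\ne j).$$
*Moreover, let $g\sim\mathcal N(0,I_m)$. For each $i\in I$, applying a fixed affine map to $w_i+g$ and calling the decoder once gives a list of at most $2k$ indices that contains $i$ with probability at least $1/2$.*

**Corollary 3.2.** *For every unit vector $\phi$, at most $\lambda f(\lambda)$ of these codewords satisfy $\langle\phi,w_i\rangle^2\ge2(\log N)/f(\lambda)$.*

*Proof.* Suppose $t$ of them do. Add them with the signs of their inner products with $\phi$. The sum has energy at least $2t^2(\log N)/f(\lambda)$ and at most $t\lambda\log N+t^2(\log N)/f(\lambda)$. ∎

Thus, given $o(N)$ linear tests, almost every codeword moves each test by only a small fraction of $\sqrt{\log N}$ standard deviations, provided $f$ is large. For constant $k$, a decoder running in time $\mathrm{poly}(m)$ would decode these exponentially large codes in nonuniform polynomial time. We do not know such codes when $f$ grows quickly.

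The proof rests on the following lemma.

**Lemma 3.3.** *Fix $\theta>0$ and a function $\mu:\mathbb N\to(0,1]$. There are constants $\tau_0,c_0>0$ with the following property. Let $\Theta$ be a matrix with $N$ columns, at least half of which have energy at most $2$. Then there are $\tau\le\tau_0$, a set $I_0$ of at least $c_0N$ indices, and vectors $x^i,u_i$ for $i\in I_0$, such that:*

- *(a) $x^i$ is $\tau$-sparse, $\|x^i\|_1\le\tau$, $x^i(i)=1$, and $x^i(j)=0$ for $j\in I_0\setminus\{i\}$;*
- *(b) $\|u_i\|^2\le2$ and $\|u_i-\Theta x^i\|\le2\theta$;*
- *(c) $|\langle u_i,u_j\rangle|\le\mu(\tau)$ for $i\ne j$.*

*Proof.* Let $X_i(\tau)$ be the set of $\tau$-sparse vectors $x$ with $x(i)=1$ and $\|x\|_1\le\tau$. Let $E_i(\tau)$ be the minimum of $\|\Theta x\|^2$ over this set. Put $\tau_1=1$ and
$$\tau_{l+1}=\tau_l\cdot2^{\lceil4/\mu(\tau_l)^2\rceil+1}.$$
If $E_i(1)\le2$, then $E_i(\tau_l)-E_i(\tau_{l+1})\le\theta^2$ for some $l\le\lceil2/\theta^2\rceil$. Keep the indices with the most common such $l$. Write $\tau=\tau_l$ and $\mu=\mu(\tau)$, and let $x^i$ attain $E_i(\tau)$.

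Join distinct indices $i,j$ when $x^i(j)\ne0$ or $x^j(i)\ne0$. This graph has average degree at most $2\tau-2$. Keep an independent set containing at least a $1/(2\tau)$ fraction of its vertices. This gives (a).

Start with $y^i=x^i$, and write $u_i=\Theta y^i$ throughout. In each round, take a maximal matching among the pairs with $|\langle u_i,u_j\rangle|>\mu$. If at least half of the indices are unmatched, let them form $I_0$ and stop; they satisfy (c). Otherwise, in each matched pair set
$$y^i\leftarrow y^i-\tfrac\mu2\,\mathrm{sign}\langle u_i,u_j\rangle\,y^j,$$
and keep only the updated indices, one from each pair.

Such a round keeps at least a quarter of the indices. It lowers the energy of every surviving $u_i$ by at least $\mu^2-\mu^2/2$. Hence there are at most $4/\mu^2$ such rounds, and $|I_0|=\Omega(N)$.

Each round at most doubles the bounds on sparsity and $\ell_1$ norm. It also preserves the facts that $y^i(i)=1$ and that $y^i$ vanishes at the other survivors. So $(x^i+y^i)/2\in X_i(\tau_{l+1})$ at the end. The parallelogram law gives
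$$\|u_i-\Theta x^i\|^2\le4E_i(\tau_l)-4E_i(\tau_{l+1})\le4\theta^2.\qquad∎$$

*Proof of Theorem 3.1.* **Fixing the matrix.** Let $\mathcal G$ be the set of $k$-sparse vectors with entries in $N^{-2}\mathbb Z\cap[-N,N]$. Then $|\mathcal G|\le N^{5k}$. Let $z\sim\mathcal N(0,\frac kNI_N)$. By averaging, we can fix the matrix $\Phi$ and the decoder so that, for every $x\in\mathcal G$, the system fails on $x+z$ with probability at most $N^{-k}$.

We also have $\|z\|\le2\sqrt k$, except with probability $e^{-N/2}\le N^{-k/2}$. So the output is within $2(C+1)\sqrt k$ of $x$, except with probability $2N^{-k/2}$.

Choose $m$ orthonormal rows whose span contains the rows of $\Phi$, and scale them by $\sqrt{N/m}$ to form $\Theta$. Then $\Phi x$ is a fixed linear function of $\Theta x$, so we may regard $\Theta x$ as the decoder's input. The columns of $\Theta$ have average energy $1$, and $\Theta z$ is distributed as $\sqrt{k/m}\,g$.

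**Small shifts are harmless.** Put $C'=2C+3$. Let $x$ be $k$-sparse with $\|x\|_\infty\le N$, and let $\|e\|^2\le k/(16\Gamma)$. We claim that on input $\Theta x+e+\sqrt{k/m}\,g$, the output $\hat x$ satisfies
$$\Pr_g\big[\|\hat x-x\|\le C'\sqrt k\big]\ge0.99.\tag{4}$$

Round $x$ to $x'\in\mathcal G$ with $\|x-x'\|\le1/N$. The input equals $\Theta x'+\sqrt{k/m}\,(g+b)$, where, for large $k$,
$$\|b\|^2\le\frac mk\cdot\frac{k}{12\Gamma}\le\frac k4\ln N.$$
For any measurable set $F$, Cauchy–Schwarz gives $\Pr[g+b\in F]\le\Pr[g\in F]^{1/2}e^{\|b\|^2/2}$. The failure probability is therefore at most $\sqrt2\,N^{-k/8}$, which proves (4).

**The code.** Apply Lemma 3.3 with
$$a^2=800C'^2\tau,\qquad\lambda=4\Gamma a^2,\qquad\mu(\tau)=\frac1{\lambda f(\lambda)},$$
and with $\theta$ defined by $3200C'^2\theta^2=1/(1600\Gamma)$. Put $s=\lfloor k/\tau\rfloor$. Draw distinct random indices $i_1,\dots,i_s\in I_0$ and independent signs $\sigma_1,\dots,\sigma_s$. Give the decoder
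$$y=a\sum_t\sigma_tu_{i_t}+\sqrt{k/m}\,g.$$

This equals $\Theta x+e+\sqrt{k/m}\,g$ with $x=a\sum_t\sigma_tx^{i_t}$. The vector $x$ is $k$-sparse, has $|x(i_t)|=a$, and satisfies $\|x\|_\infty\le ak\le N$ for large $k_0$. By (b),
$$\mathbb E\|e\|^2\le4sa^2\theta^2\le k/(1600\Gamma).$$
Markov's inequality and (4) give $\|\hat x-x\|\le C'\sqrt k$ with probability at least $0.98$.

On that event, at most $k/(200\tau)\le s/100$ coordinates have error $a/2$ or more. Hence at most $2k$ entries of $\hat x$ exceed $a/2$ in magnitude, and they include at least $99\%$ of the $i_t$. By symmetry, $i_1$ is among the $2k$ largest entries with probability at least $0.97$.

Fix all the signs and $i_2,\dots,i_s$ so that this remains true. At least $0.9(|I_0|-s)=\Omega(N)$ choices of $i_1$ then succeed with probability at least $1/2$. Let them form $I$, and put $w_i=\sigma_1a\sqrt{m/k}\,u_i$. Now $y$ is a fixed affine function of $w_{i_1}+g$. The bounds on the codewords follow from (b), (c) and $m/k\le2\Gamma\log N$. ∎

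## 4 Sublinear Decoding

Fix a constant $\delta\in(0,1)$ and put $J=\lceil1/\delta\rceil$. Hidden constants may depend on $\delta$, but the exponents in $m^{O(1)}$ and $\log^{O(1)}N$ are absolute.

**Theorem 4.1.** *Let $1\le k\le N/2$, $0<\varepsilon\le1$ and $0<p<1$. There is a $(k,1+\varepsilon)$-top level system with failure probability $p$ and*
$$m=O\!\left(\frac{k\log(N/k)+\log(1/p)}{\varepsilon}\right)$$
*measurements. Its decoder is deterministic, returns a $2k$-sparse vector, and runs in time*
$$N^{1-\eta}\log^{O(1)}N+m^{O(1)},\qquad\eta=\Omega\!\left(\frac1{\log^\delta m+\log(\varepsilon^{-1}\log N)}\right).\tag{5}$$

In particular, if $\varepsilon\ge2^{-\log^\delta N}$, the time is $N/2^{\Omega(\log^{1-\delta}N)}+m^{O(1)}$.

### 4.1 Proof of Main Results

The main work is the following identification lemma, proved in Section 4.5. Its list only has to contain one element of each heavy set.

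**Lemma 4.2.** *Let $K\ge1$ be an integer, let $0<\gamma\le1$, and put $\xi=\gamma/(360J)$. Suppose that $N$ is a sufficiently large fourth power and $K/\gamma^2\le N^{1/500}$. There are a random matrix $\Phi$ with $O(\gamma^{-2}K\log N)$ rows and a deterministic algorithm $\mathrm{List}$ with the following properties.*

1. *The set $\mathrm{List}(y)$ has $O(\gamma^{-2}K\sqrt N)$ elements and is unchanged by positive scaling of $y$. It is computed in time $N^{1-\eta}\log^{O(1)}N$, where*
$$\eta=\Omega\!\left(\frac1{(\log4K)^{1/J}+\log(\gamma^{-1}\log N)}\right).$$
2. *For every fixed $\rho\in\mathbb R^N$, the following holds with probability at least $1-N^{-K}$. We have $\|\Phi\|\le N^2$, and for every $e$ with $\|e\|\le\xi\|\rho\|$, the set $\mathrm{List}(\Phi\rho+e)$ meets every $U$ with $|U|\le K$ and $\|\rho_U\|>\gamma\|\rho\|$.*
3. *With probability at least $0.9$, all columns of $\Phi$ have norm $O(1)$.*

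We also need a variant of the thresholding argument of Price and Woodruff [PW].

**Lemma 4.3.** *Suppose $\|(\tilde x-x)_U\|\le\nu$ whenever $|U|\le2k$. Then $\|x-\tilde x_{2k}\|^2\le\|x-x_k\|^2+9\nu^2$.*

*Proof.* Let $S$ index the $k$ largest entries of $x$, and let $V$ index the $2k$ largest entries of $\tilde x$. Put $b=\|x_{V\setminus S}\|$. Then
$$\|x-\tilde x_V\|^2\le\nu^2+\|x-x_k\|^2+\|x_{S\setminus V}\|^2-b^2.$$
We have $|V\setminus S|=k+|S\setminus V|\ge2|S\setminus V|$. Every entry of $\tilde x$ on $V$ dominates every entry off $V$. Hence
$$\|\tilde x_{S\setminus V}\|\le\|\tilde x_{V\setminus S}\|/\sqrt2\le(b+\nu)/\sqrt2.$$
It follows that $\|x_{S\setminus V}\|^2\le(b/\sqrt2+2\nu)^2\le b^2+8\nu^2$. ∎

The next proposition improves a crude approximation by reusing the same measurements in every round.

**Proposition 4.4.** *For the parameters of Theorem 4.1, there are a random matrix $\mathcal M$ and an algorithm, with the number of rows and running time stated there, that have the following property.*

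*Fix $z\in\mathbb R^N$. With probability at least $1-p$, for all $x$ such that $x-z$ is $k$-sparse, all $e$, and all $2k$-sparse $x^0$, the algorithm maps $(\mathcal Mx+e,\,x^0)$ to a $2k$-sparse $\hat x$ with*
$$\|x-\hat x\|^2\le\Big(1+\frac\varepsilon2\Big)\|x-x_k\|^2+O\!\Big(\frac{\|e\|^2}\varepsilon\Big)+\frac\varepsilon{27N}\|x-x^0\|^2.\tag{6}$$
*Also, with probability at least $0.8$, all columns of $\mathcal M$ have norm $O(1)$.*

*Proof.* Pad with zero coordinates so that $N$ is a fourth power. Put
$$\gamma^2=\varepsilon/500,\qquad\xi=\gamma/(360J),\qquad K=19k+\lceil\log(2/p)/\log N\rceil.$$
For $W\subseteq[N]$, let $V_W$ be the span of $z$ and the coordinate vectors indexed by $W$.

**The matrix.** Let $\Psi$ be Gaussian with a sufficiently large multiple of $\gamma^{-2}(k\log(N/k)+\log(1/p))$ rows. By Fact 2.2, with probability at least $1-p/2$, it is $\gamma$-accurate on every $V_W$ with $|W|\le5k$. With probability at least $0.9$, its columns have norm at most $2$.

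If Lemma 4.2 applies to $K,\gamma,N$, let $\mathcal M$ stack $\Psi$ with the matrix $\Phi$ of that lemma. In this case $k\le N^{1/500}$, so $K\log N=O(k\log(N/k)+\log(1/p))$, as required. If the lemma does not apply, then $N=m^{O(1)}$. We then take $\mathcal M=\Psi$ and use $[N]$ as the list.

**The list works for all residuals.** Suppose Lemma 4.2 applies. The unit spheres of the spaces $V_W$ with $|W|=3k$ have $N^{-3}$-nets of total size at most
$$N^{3k}(3N^3)^{3k+1}\le N^{19k}.$$
With probability at least $1-p/2$, property 2 holds at every net point.

Let $\rho$ be a unit vector in one of these spaces, and let $\rho'$ be a net point within $N^{-3}$ of it. Then $\|\Phi(\rho-\rho')\|\le1/N\le\xi/2$. Put $L=\mathrm{List}(\Phi\rho+e')$.

If $\|e'\|\le\xi/2$, property 2 at $\rho'$ gives $\|\rho_{U\setminus L}\|\le\gamma+N^{-3}\le2\gamma$ for $|U|\le2k$. Otherwise $\|\rho_{U\setminus L}\|\le1\le2\|e'\|/\xi$. By scaling, every $\rho$ in these spaces and every $e'$ satisfy
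$$\|\rho_{U\setminus L}\|\le2\gamma\|\rho\|+2\|e'\|/\xi\qquad(|U|\le2k).\tag{7}$$
This is also true when $L=[N]$.

**The iteration.** Given a $2k$-sparse $x^t$, put $\rho=x-x^t$. Subtract $\mathcal Mx^t$ from the input to obtain $\Phi\rho+e'$ and $\Psi\rho+e''$, where $e',e''$ are the two parts of $e$. Compute the list $L$, and set
$$\tilde x=x^t+\big(\Psi^T(\Psi\rho+e'')\big)_L,\qquad x^{t+1}=\tilde x_{2k}.$$

The vector $\rho-z$ is $3k$-sparse, so (7) applies. For $|U|\le2k$, the accuracy of $\Psi$ gives $\|(\tilde x-x)_{U\cap L}\|\le\gamma\|\rho\|+2\|e\|$. Outside $L$ we have $\tilde x-x=-\rho$. Thus Lemma 4.3 applies with $\nu=3\gamma\|\rho\|+4\|e\|/\xi$. Since $162\gamma^2\le\varepsilon/3$,
$$\|x-x^{t+1}\|^2\le\|x-x_k\|^2+\frac\varepsilon3\|x-x^t\|^2+288\|e\|^2/\xi^2.$$
After $\lceil\log N\rceil+3$ rounds this gives (6), because $1/(1-\varepsilon/3)\le1+\varepsilon/2$.

**The time.** A round makes at most one call to List and $O(m(|L|+k))$ other operations. When Lemma 4.2 applies, the latter term is at most $N^{0.9}$. Otherwise it is $m^{O(1)}$. Since $K=O(m)$ and $1/J\le\delta$, we obtain (5). ∎

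**Proof of Theorem 4.1.** Stack $\mathcal M$ with the matrix of Fact 2.1. By (3), the starting point satisfies $\|x-x^0\|^2\le25N\|x-x_k\|^2$. Apply Proposition 4.4 with $z=x$ and $e=0$. The squared error is at most $(1+3\varepsilon/2)\|x-x_k\|^2$, which implies (1). ∎

### 4.2 Consequences for the Bounded Adversary Model

An *$s$-information-bounded adversary* computes at most $s$ bits from the matrix and then chooses $x$ from those bits alone.

**Corollary 4.5.** *With $m=O(\varepsilon^{-1}(k\log(N/k)+s+\log(1/p)))$ measurements and decoding time (5), guarantee (1) holds with probability at least $1-p$ against every $s$-information-bounded adversary.*

*Proof.* Once its private coins are fixed, the adversary has fewer than $2^{s+1}$ possible outputs. Use Theorem 4.1 with risk $p2^{-s-1}$ and take a union bound. ∎

### 4.3 Consequences for $\ell_2/\ell_1$ forall sparse recovery

**Theorem 4.6.** *Let $1\le k\le N/2$ and $0<\varepsilon\le1$. There are a matrix with $m=O(\varepsilon^{-2}k\log(N/k))$ rows and a deterministic decoder that satisfy (2) for all $x\in\mathbb R^N$. The decoding time is*
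$$N^{1-\eta}\log^{O(1)}N+m^{O(1)},\qquad\eta=\Omega\!\left(\frac1{\log^\delta m+\log\log N}\right).$$

*Proof.* It suffices to get error $O(\|x-x_k\|_1/\sqrt k)$ and then replace $k$ by a suitable multiple of $k/\varepsilon^2$. If $8k>N$, use the identity matrix.

Otherwise, apply Proposition 4.4 with sparsity $4k$, accuracy parameter $1$, risk $1/4$ and $z=0$. Fix an outcome $\mathcal M$ for which (6) holds and all columns have norm $O(1)$. Stack it with the matrix of Fact 2.1.

We use Maurey's sampling argument to view the tail of $x$ as a sparse vector plus measurement noise. Put $\Delta=\|x-x_k\|_1$ and $v=x-x_{2k}$. Then $\|v\|_1\le\Delta$ and $\|v\|_\infty\le\Delta/k$.

Independently for each $i$, let $\tilde v(i)=(\Delta/k)\,\mathrm{sign}\,v(i)$ with probability $k|v(i)|/\Delta$, and let $\tilde v(i)=0$ otherwise. (If $\Delta=0$, take $\tilde v=0$.) Then $\mathbb E\tilde v=v$, the expected support size is at most $k$, and
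$$\mathbb E\|\mathcal M(v-\tilde v)\|^2\le O(1)\sum_i|v(i)|\,\Delta/k=O(\Delta^2/k).$$
By Markov's inequality, some outcome is $2k$-sparse and has $\|\mathcal M(v-\tilde v)\|^2=O(\Delta^2/k)$.

For that outcome, $x'=x_{2k}+\tilde v$ is $4k$-sparse and $\|x-x'\|\le3\Delta/\sqrt k$. Also $\mathcal Mx=\mathcal Mx'+e$ with $\|e\|=O(\Delta/\sqrt k)$. By (3), $\|x'-x^0\|\le8\Delta$. Applying (6) to $x'$ gives $\|x'-\hat x\|=O(\Delta/\sqrt k)$, and the claim follows. The sampling occurs only in the analysis. ∎

### 4.4 Basic Building Blocks

Write $N=M^4$ and $B=M^2$.

#### 4.4.1 Buckets

A *layout* is a bijection $[N]\to[B]\times[M]\times[M]$. If it sends $i$ to $(\beta,u,v)$, then $\beta$ is the *bucket* of $i$ and $(u,v)$ is its *position*. We fix a constant number of layouts that together form an expander.

**Lemma 4.7.** *Let $N$ be large and $K\le N^{1/8}$. There are $16$ layouts with the following property. For every $\rho\in\mathbb R^N$ and every set $S$ with $|S|\le K$, there are a layout and a subset $T\subseteq S$ whose elements lie in distinct buckets of that layout, with $\|\rho_T\|^2\ge\|\rho_S\|^2/2$.*

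*Proof.* Choose the layouts independently at random, and let $\beta_1,\dots,\beta_{16}$ be their bucket maps. Fix a set $S$ of size $t\le K$, and reveal its $16t$ placements one at a time. A placement repeats a bucket already used in its layout with conditional probability at most $KM^2/(N-K)\le N^{-1/4}$.

The probability of at least $8t$ repeats is therefore at most $2^{16t}N^{-2t}$. A union bound gives layouts for which
$$\sum_r|\beta_r(S)|\ge8|S|\qquad\text{whenever }|S|\le K.$$

Now order $S$ by decreasing $|\rho(i)|$. Let $T_r$ consist of the elements that come first in their bucket of layout $r$. Every prefix $S'$ of the order satisfies $\sum_r|T_r\cap S'|=\sum_r|\beta_r(S')|\ge8|S'|$. The function $\rho(i)^2$ on $S$ is a nonnegative combination of indicators of prefixes. Hence $\sum_r\|\rho_{T_r}\|^2\ge8\|\rho_S\|^2$. ∎

#### 4.4.2 A product code and its search algorithm

Let $\circ$ denote the entrywise product.

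**Lemma 4.8.** *Let $d\ge1$ and $n=\lceil4d^2\log N\rceil$. There are $a_1,\dots,a_M,b_1,\dots,b_M\in\{\pm1\}^n$ such that the unit vectors $P_{uv}=(a_u\circ b_v)/\sqrt n$ have pairwise inner products of magnitude at most $1/d$.*

*Proof.* Choose all signs at random. The inner product at two distinct positions is an average of $n$ independent uniform signs. Its magnitude exceeds $1/d$ with probability at most $2N^{-2}$. There are fewer than $N/2$ pairs. ∎

The next lemma is the method of [Val, KKK], essentially in the form given by Chen [Che]. We include the proof because we need it for signed real vectors.

**Lemma 4.9.** *Let $2\le\lambda\le n\le M^{1/20}$. Given $a_1,\dots,a_M,c_1,\dots,c_M\in\mathbb R^n$, put $X=\max_{u,v}|\langle a_u,c_v\rangle|$. One can deterministically compute $F^D$ for a number $F$ with*
$$X\le F\le\sqrt\lambda\,X,$$
*where the integer $D$ depends only on $n$ and $M$. The time is $M^{2-\kappa}\log^{O(1)}M$, with $\kappa=\log\lambda/(40\log n)$. Scaling all $c_v$ by $t>0$ scales $F$ by $t$.*

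*Proof.* Let $D$ be the largest even integer with $n^D\le M^{1/10}$. Then $D\ge2$ and $D\ge\log M/(20\log n)$. Put $g=\lfloor\lambda^{D/4}\rfloor$, so that $1\le g\le M^{1/40}$. Split each list into $M'=\lceil M/g\rceil$ groups of size at most $g$. For groups $Y,Z$,
$$\sum_{u\in Y,\,v\in Z}\langle a_u,c_v\rangle^D=\Big\langle\sum_{u\in Y}a_u^{\otimes D},\ \sum_{v\in Z}c_v^{\otimes D}\Big\rangle.$$
Let $F^D$ be the largest of these sums. Since $D$ is even,
$$X^D\le F^D\le g^2X^D\le\lambda^{D/2}X^D.$$

Forming the tensor sums takes $O(Mn^D)=O(M^{1.1})$ operations. Their inner products are the entries of one $M'\times n^D\times M'$ matrix product, and $n^D\le(M')^{0.17}$. By Fact 2.4, this takes $(M')^2\log^{O(1)}M$ operations. Finally, $(M')^2=O(M^2\lambda^{-D/2})=O(M^{2-\kappa})$. ∎

#### 4.4.3 Removing a few blocks

At very low risk, a few buckets may amplify their contents greatly. We remove them by the block version of iterative hard thresholding [BD, BCDH]. View $\mathbb R^{Bd}$ as $B$ blocks of $d$ coordinates.

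**Lemma 4.10.** *Suppose $G$ is $\frac14$-accurate on the span of any $3s$ blocks. Let $y=G\omega+e$, where $\omega$ is supported on at most $s$ blocks. Start from $\omega^0=0$, and let $\omega^{t+1}$ keep the $s$ blocks of largest norm in $\omega^t+G^T(y-G\omega^t)$. Then*
$$\|\omega^t-\omega\|\le2^{-t}\|\omega\|+5\|e\|.$$

*Proof.* Put $v=\omega^t+G^T(y-G\omega^t)$. Let $W$ be the union of the blocks supporting $\omega$, $\omega^t$ and $\omega^{t+1}$, and let $G_W$ be the corresponding submatrix. Since $\omega^{t+1}$ is a best $s$-block approximation to $v_W$,
$$\|\omega^{t+1}-\omega\|\le2\|v_W-\omega\|\le2\|I-G_W^TG_W\|\,\|\omega^t-\omega\|+2\|G_W^Te\|.$$
The right side is at most $\frac12\|\omega^t-\omega\|+\frac52\|e\|$. The result follows by induction. ∎

### 4.5 Proof of Lemma 4.2

**The construction.** Define
$$\Lambda_l=2^{(\log4K)^{l/J}},\qquad l=0,\dots,J,$$
so that $\Lambda_0=2$ and $\Lambda_J=4K$. The matrix $\Phi$ stacks $16J$ sketches, one for each layout of Lemma 4.7 and each range $[\lambda,\Lambda]=[\Lambda_{l-1},\Lambda_l]$. For one such sketch, put
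$$h=\Lambda\gamma^{-2}\log^2N,\qquad d=\lceil h^3\rceil,\qquad s=\left\lfloor\frac{C_0K\log N}d\right\rfloor,$$
where $C_0$ is a large constant. The value $s=0$ is allowed.

Fix the code $P_{uv}\in\mathbb R^n$ of Lemma 4.8 for this $d$. Draw the following independently:

- a uniform sign $\sigma_i$ for each $i\in[N]$;
- a $d\times n$ Gaussian matrix $H_\beta$ for each bucket $\beta$;
- a Gaussian matrix $G$ with $\lceil C_1\xi^{-2}K\log N\rceil$ rows and $Bd$ columns, where $C_1$ is large in terms of $C_0$.

For an index $i$ placed at $(\beta,u,v)$, let $q_i\in\mathbb R^{Bd}$ equal $\sigma_iH_\beta P_{uv}$ on block $\beta$ and zero elsewhere. Let $Q$ have columns $q_i$. The sketch is $GQ$. Altogether $\Phi$ has $O(\gamma^{-2}K\log N)$ rows.

By Fact 2.2, with probability at least $0.9$, we have $\|q_i\|\le2$ and $\|Gq_i\|\le2\|q_i\|$ for all $i$ in all sketches. This proves property 3.

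The same bounds with $\sqrt N$ in place of $2$ fail with probability $e^{-\Omega(N)}\le N^{-4K}$. When they hold, bounding operator norms by Frobenius norms gives
$$\|Q\|\le N\ \text{ in every sketch},\qquad\|\Phi\|\le N^2.\tag{8}$$

**The identification algorithm.** For each sketch, with measurements $y$, do the following.

1. Run $\lceil\log N\rceil$ steps of Lemma 4.10 to get $\hat\omega$. Put $r=y-G\hat\omega$.
2. Define the *score* of $i$ to be $S_i=\langle Gq_i,r\rangle$, and let $X_\beta$ be the largest $|S_i|$ in bucket $\beta$. For each bucket, find $F_\beta$ with $X_\beta\le F_\beta\le\sqrt\lambda\,X_\beta$.
3. Add to the list every index in the $\lceil403K/\gamma^2\rceil$ buckets with the largest $F_\beta$.

Step 2 does not compute individual scores. Let $G_\beta$ be the submatrix of $G$ for block $\beta$, and compute $t_\beta=H_\beta^TG_\beta^Tr/\sqrt n$. An index placed at $(\beta,u,v)$ has
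$$|S_i|=|\langle a_u,\ b_v\circ t_\beta\rangle|.$$
So Lemma 4.9 supplies $F_\beta^D$, which is enough for the comparisons in step 3.

**Analyzing the identification time.** Since $\Lambda\le4K$ and $K/\gamma^2\le N^{1/500}$, for large $N$ we have
$$\lambda\le n=O(h^6\log N)\le N^{1/80}=M^{1/20}.$$
Hence Lemma 4.9 applies. Its $B$ calls take time $N^{1-\kappa/4}\log^{O(1)}N$.

We have $\log n=O(\log\Lambda+\log(\gamma^{-1}\log N))$. Also $\log\Lambda/\log\lambda=(\log4K)^{1/J}$ and $\log\lambda\ge1$. Therefore
$$\kappa=\Omega\!\left(\frac1{(\log4K)^{1/J}+\log(\gamma^{-1}\log N)}\right).$$

The other work consists of $O(\log N)$ multiplications by $G$ and $G^T$, forming the $BM$ vectors $b_v\circ t_\beta$, and writing the list. It takes at most $N^{0.9}$ operations. The list has the stated size, and scaling $y$ scales all $F_\beta$ equally. This proves property 1.

**Correctness of the construction.** Fix $\rho$, and fix a set $U$ with $|U|\le K$ and $\|\rho_U\|>\gamma\|\rho\|$. We show that, except with probability $4N^{-4K}$, the list meets $U$ for every permitted $e$.

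Rescale so that
$$\|\rho_U\|^2=4K,\qquad\|\rho\|^2<4K/\gamma^2.\tag{9}$$
Entries of $U$ with energy below $2$ contribute less than $2K$ in total. Every other entry has energy in $[2,4K]$. So one of the $J$ ranges contributes at least $2K/J$. By Lemma 4.7, there are a sketch and a set $T\subseteq U$, lying in distinct buckets of that sketch, with
$$\lambda\le\rho(i)^2\le\Lambda\quad(i\in T),\qquad\|\rho_T\|^2\ge K/J.\tag{10}$$
This choice does not depend on the random signs or matrices. We work in this sketch from now on, and write $\rho_\beta$ for the restriction of $\rho$ to bucket $\beta$.

Put $\ell=K/(8J\Lambda)$. For large $N$ we have $s\le\ell\le K$. We will discard four groups of at most $\ell$ elements from $T$, which costs at most $K/(2J)$ of its energy.

*Step 1: few buckets are distorted.* Call a bucket $\beta$ *regular* if
$$\tfrac78\le\|q_i\|^2\le\tfrac98\ \text{ for all }i\text{ in }\beta,\qquad\text{and}\qquad\|Q\rho_\beta\|\le2\|\rho_\beta\|.$$
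Since $d\ge\log^6N$, the first condition fails with probability $e^{-\Omega(d)}$ by Fact 2.2.

For the second, write $P_i$ for the codeword at the position of $i$, and put $v=\sum_{i\in\beta}\sigma_i\rho(i)P_i$. Then $\|v\|^2-\|\rho_\beta\|^2$ is a quadratic form in the signs. Its matrix has zero diagonal and Frobenius norm at most $\|\rho_\beta\|^2/d$. By Facts 2.3 and 2.2, except with probability $e^{-\Omega(d)}$,
$$\|Q\rho_\beta\|^2=\|H_\beta v\|^2\le2\|v\|^2\le4\|\rho_\beta\|^2.$$

Different buckets are independent. For large $C_0$, the probability that more than $s$ buckets are irregular is at most
$$\big(Be^{-\Omega(d)}\big)^{s+1}\le e^{-\Omega(d(s+1))}\le N^{-4K}.$$

*Step 2: few elements of $T$ suffer interference.* Call $i\in T$ *crowded* if its bucket has $\|\rho_\beta\|^2>h$. By (9), at most $4K/(\gamma^2h)\le\ell$ elements are crowded. Call an uncrowded $i\in T$ *disturbed* if
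$$\Big|\sum_{j\ne i}\rho(j)\langle q_i,q_j\rangle\Big|>\frac18.$$

Only indices $j$ in the bucket of $i$ contribute to this sum. Apply Fact 2.2 with accuracy $1/h$ to each span of $P_i$ and $P_j$. Since $d/h^2\ge h\ge\log^2N$, with probability $1-e^{-\Omega(h)}$ all these $j$ satisfy
$$|\langle H_\beta P_i,H_\beta P_j\rangle|\le1/h+1/d\le2/h.$$

Condition on such an $H_\beta$ and on $\sigma_i$. The sum is then a random signed sum whose squared coefficients total at most $(2/h)^2h=4/h$. By Fact 2.3, its magnitude exceeds $1/8$ with probability at most $2e^{-h/512}$.

So each element is disturbed with probability $e^{-\Omega(h)}$. These events are independent, because the elements of $T$ lie in distinct buckets. For large $N$, more than $\ell$ of them occur with probability at most
$$\big(Ke^{-\Omega(h)}\big)^{\lfloor\ell\rfloor+1}\le e^{-\Omega(h\ell)}\le e^{-\Omega(K\log^2N)}\le N^{-4K}.$$

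*Step 3: the outer matrix preserves scores.* Condition on a matrix $Q$ for which the conclusions of Steps 1 and 2 hold and $\|Q\|\le N$. Write $Q\rho=\omega+g$, where $\omega$ is the part on irregular buckets. Then $\omega$ occupies at most $s$ blocks, and
$$\|\omega\|\le N\|\rho\|,\qquad\|g\|\le2\|\rho\|.$$

Consider all subspaces spanned by $g$, at most $3s$ blocks, and at most $K$ of the vectors $q_i$. Each has dimension at most $1+3sd+K=O(K\log N)$, and there are $e^{O(K\log N)}$ of them. By Fact 2.2, for large $C_1$, the matrix $G$ is $\xi$-accurate on all of them except with probability $N^{-4K}$.

Assume this event. The rest of the argument is deterministic, so it covers every $e$ with $\|e\|\le\xi\|\rho\|$. We keep the name $e$ for the part of the noise in our sketch.

We have $y=G\omega+(Gg+e)$ and $\|Gg+e\|\le2.1\|\rho\|$. Lemma 4.10 gives $\|\omega-\hat\omega\|\le12\|\rho\|$. Consequently
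$$r=G(Q\rho-\hat\omega)+e,\qquad\|Q\rho-\hat\omega\|\le14\|\rho\|.$$

Call a bucket *clean* if it is regular and $\hat\omega$ vanishes on it. Let $V$ be any set of at most $K$ indices lying in distinct clean buckets. For a unit vector $\alpha\in\mathbb R^V$, put $w=\sum_{i\in V}\alpha(i)q_i$. Then $\|w\|\le1.1$ and $\langle w,\hat\omega\rangle=0$. The vectors $w$ and $Q\rho-\hat\omega$ lie in one of the subspaces above. Therefore
$$|\langle Gw,r\rangle-\langle w,Q\rho\rangle|\le1.1\cdot14\,\xi\|\rho\|+2\|e\|\le18\xi\|\rho\|\le\frac{\sqrt K}{10J},$$
where the last step uses (9) and $\xi=\gamma/(360J)$. Maximizing over $\alpha$ gives
$$\sum_{i\in V}\big(S_i-\langle q_i,Q\rho\rangle\big)^2\le\frac K{100J^2}.\tag{11}$$

*Step 4: some element of $T$ has a large score.* Remove from $T$ the crowded elements, the disturbed elements, those in irregular buckets, and those in buckets supporting $\hat\omega$. Each group has at most $\ell$ elements. By (10), the remaining set $T'$ has energy at least $K/(2J)$. Every $i\in T'$ satisfies
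$$|\langle q_i,Q\rho\rangle|\ge\tfrac78|\rho(i)|-\tfrac18\ge\tfrac34|\rho(i)|.$$
If all of them had $|S_i|<|\rho(i)|/2$, then the left side of (11) for $V=T'$ would be at least $K/(32J)$. This is impossible. So some $i\in T'$ lies in a bucket $\beta^*$ with
$$F_{\beta^*}\ge|S_i|\ge\sqrt\lambda/2.$$

*Step 5: few buckets compete with $\beta^*$.* Any bucket with $F_\beta\ge F_{\beta^*}$ has $X_\beta\ge1/2$. We count the buckets with $X_\beta\ge1/2$ in three groups.

- At most $2s\le2K$ buckets are not clean.
- By (9), fewer than $400K/\gamma^2$ buckets have $\|\rho_\beta\|>1/10$.
- In any other bucket, every index $j$ has $|\langle q_j,Q\rho\rangle|\le1.1\cdot2\cdot\frac1{10}<\frac14$. If $X_\beta\ge1/2$, one of its indices has score error greater than $1/4$. By (11), there are fewer than $K$ such buckets.

The total is less than $403K/\gamma^2$. So the algorithm selects $\beta^*$, and the list meets $U$.

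**Analyzing the failure probability.** For each $U$ we excluded four events, one in (8) and one in each of Steps 1–3. Each has probability at most $N^{-4K}$. There are at most $N^K$ nonempty sets of size at most $K$. The total failure probability is at most $4N^{-3K}\le N^{-K}$. This proves property 2 and completes the proof of Lemma 4.2. ∎

**Remark 4.11.** Lemma 4.9 is the only step of List that takes more than $N^{0.9}$ time. Suppose one could approximate its maximum within a factor $\sqrt2$, deterministically, in time $M^{2-\Omega(1)}$ for dimensions up to $M^{\Omega(1)}$. Then the same construction with $J=1$ would have optimal measurements and decoding time $N^{1-\Omega(1)}+m^{O(1)}$. Whether time $\mathrm{poly}(m)$ is possible at the optimal number of measurements remains open. By Theorem 3.1, it would require an equally fast decoder for the codes described there.
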